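\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pfbreak}{\medskip\begin{center}*\qquad *\qquad *\end{center}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\defn}[1]{\textsc{#1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathsf{Ab}}
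\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\hP}{\mathrm{h}\mathcal{P}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cre}{cr}

\title{Which homotopy theories are semi-abelian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The homotopy theory of modules over a ring is linear. By the Dold--Kan Theorem simplicial modules are chain complexes, and their underlying spaces are products of Eilenberg--Mac\,Lane spaces. \textit{Semi-abelian} categories~\cite{JMT} allow groups, rings and Lie algebras to share in the methods of homological algebra, and Van der Linden~\cite{VdL} showed that this extends to homotopical algebra: In Quillen's model structure on simplicial objects, the weak equivalences are the homology isomorphisms. One would like to know \textit{which} homotopy theories are obtained this way.

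For groups, Kan's Theorem~\cite{Kan} gives the homotopy theory of connected pointed spaces, so more than linear algebra is involved. On the other hand, the operations of a variety of algebras satisfy their identities strictly. One might therefore expect structures that need infinitely many coherence homotopies, such as infinite loop spaces, to be out of reach. We show that they are not, and we determine exactly what is within reach.

Write $\Dc(\Vc)$ for the $\infty$-category of simplicial algebras in a variety $\Vc$, and $\Dc(\Vc)_{\geq1}$ for its full subcategory of \textit{connected} objects, those with $H_0=0$. Our main result is Theorem~\ref{Theorem-Recognition}:

\begin{thm}
An $\infty$-category $\Cc$ is equivalent to $\Dc(\Vc)_{\geq1}$ for some semi-abelian variety~$\Vc$ if and only if it is pointed and cocomplete, and has a compact projective generator~$P$ such that
\begin{enumerate}
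\item the finite coproducts of $P$ form an additive homotopy category;
\item on this additive category, the functor $\pi_j\Map(P,-)$ is polynomial of degree at most $j+1$, for every $j\geq1$.
\end{enumerate}
\end{thm}

Thus a bound on polynomial degrees is the only trace that the strictness of the identities leaves on connected objects. For instance, the connective modules over \textit{any} connective ring spectrum $R$ are the connected simplicial objects of an ordinary variety of $\Omega$-groups. In this variety the homology of the free algebra on a connected pointed simplicial set $X$ is the reduced $R$-homology of~$X$. For the sphere spectrum we get a variety whose connected simplicial algebras \textit{are} connective spectra. The same can be done for $r$-connected spaces, for any $r\geq1$, and for connected non-unital $E_n$- and $E_\infty$-ring spectra.

The restriction to connected objects cannot be removed (Remark~\ref{Remark-Connected}). Our varieties have infinitely many operations; they can often be taken countable (Remark~\ref{Remark-Countable}), but we do not know whether they can be taken finitely based.

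\pfbreak

\noindent The closest earlier work is Schwede's~\cite{Schwede}. He shows that the stable homotopy theory of a pointed algebraic theory is that of the modules over a connective ring spectrum, and identifies this spectrum in many examples. Corollary~\ref{Corollary-Stabilisation} is a converse for ordinary theories. The rigidification theorems of Badzioch~\cite{Badzioch} and Bergner~\cite{Bergner} replace a homotopy algebra by a strict algebra over the \textit{same} theory. So they present coherent structures by \textit{simplicial} theories, which have spaces of operations. Here the theory itself is made discrete. In that respect our result is a relative of the theorems of Kan and Thurston~\cite{KT} and McDuff~\cite{McDuff}, where a discrete group or monoid stands in for a space, although the proof is different. I know of no earlier characterization of these homotopy theories, nor of an earlier ordinary variety whose connected simplicial algebras model connective spectra.

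\head{Sections 1 and 2} We fix the context and show that the two conditions are necessary. This is a connectivity argument in the manner of Dold and Puppe~\cite{DP}.

\head{Section 3} Starting from the two conditions, we write the functor $\Map(P,-)$ as a loop object $\Omega Z$. The argument is a simplicial form of Stasheff's obstruction theory~\cite{Stasheff}.

\head{Section 4} We prove that the cobar construction of $Z$ computes the cohomology of $\Omega Z$ with polynomial coefficients. This is a convergence theorem of Eilenberg--Moore type (cf.~\cite{Bousfield}). It is obtained by combining Goodwillie's cubes~\cite{Goodwillie} with the idea of Pirashvili's vanishing lemma~\cite{Pirashvili}.

\head{Section 5} The variety is defined by \textit{all} strict operations $Z^k\to Z$ on a fibrant model of $Z$. These are just the vertices of the spaces of operations. The key observation is that, on connected objects, the higher simplices of those spaces are not needed.

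\head{Section 6} We show that this variety has the required homotopy theory, and that the model of $Z$ may be chosen so as to make it semi-abelian.

\head{Sections 7 and 8} We work out stable and unstable examples.

\section{The context}

We use the language of $\infty$-categories~\cite{HTT,HA}; they are assumed to be locally small. For $k\geq0$, a space is \defn{$k$-connective} when it is non-empty and its homotopy sets vanish in degrees below $k$. For $k<0$ the condition is empty. A map is $k$-connective when all of its homotopy fibres are.

\subsection*{Semi-abelian varieties}
Varieties are one-sorted and finitary, with any set of operations. A pointed variety whose theory contains a group operation is a \defn{variety of $\Omega$-groups}. Such a variety is semi-abelian. In general we have:

\begin{theorem}\cite{BJ}\label{Theorem-BJ}
A variety is semi-abelian if and only if it has a unique constant~$0$, binary terms $t_1,\dots,t_r$ and an $(r+1)$-ary term $\tau$ such that $t_i(x,x)=0$ for all $i$ and $\tau(x,t_1(x,y),\dots,t_r(x,y))=y$.\qed
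\end{theorem}

Let $\Vc$ be a pointed variety and $\Dc(\Vc)$ the $\infty$-category underlying Quillen's model structure on simplicial $\Vc$-algebras~\cite[II.4]{Quillen}. The forgetful functor from $\Dc(\Vc)$ to pointed spaces is conservative and preserves sifted colimits~\cite[\S5.5.8, \S5.5.9]{HTT}. Its left adjoint sends a pointed simplicial set $X$ to the degreewise free algebra $F(X)$, with the base point as zero.

When $\Vc$ is semi-abelian, the homology $H_nA$ of the Moore complex of $A$ is the homotopy group $\pi_nA$. It is abelian for $n\geq1$, and a short exact sequence of simplicial algebras induces a long exact homology sequence~\cite[\S2.4, \S7.1]{VdL}.

\subsection*{Compact projective generators}

\begin{definition}
An object $P$ of a cocomplete $\infty$-category $\Cc$ is a \defn{compact projective generator} when the functor $U=\Map(P,-)$ is conservative and preserves sifted colimits. We write $P_k$ for the coproduct of $k$ copies of $P$, and $\Pc$ for the full subcategory determined by the $P_k$, $k\geq0$. Its homotopy category is $\hP$.
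\end{definition}

In this situation $\Cc$ is the free completion of $\Pc$ under sifted colimits, by~\cite[5.5.8.22]{HTT}. So $\Cc$ is determined by $\Pc$. Conversely, any small $\infty$-category consisting of the finite coproducts of one object occurs as such a $\Pc$.

Let $S^1=\Delta^1/\partial\Delta^1$, and let $X_k$ be the wedge of $k$ copies of $S^1$.

\begin{lemma}\label{Lemma-Generator}
For a pointed variety $\Vc$, the $\infty$-category $\Dc(\Vc)_{\geq1}$ is pointed and cocomplete, with compact projective generator $P=F(S^1)$. Here $P_k=F(X_k)$ and $U(A)=\Omega A$.
\end{lemma}
\begin{proof}
The functor $\pi_0\colon\Dc(\Vc)\to\Vc$ is a left adjoint, so connected objects are closed under colimits. The formulae hold by adjointness. On connected pointed spaces, $\Omega$~is conservative and preserves sifted colimits~\cite[\S5.2.6]{HA}.
\end{proof}

\subsection*{Polynomial functors}
Suppose that $\Cc$ is pointed. For $1\leq i\leq k$, let $e_i$ be the endomorphism of $P_k$ that is zero on the $i$-th summand and the identity on the others.

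\begin{definition}\cite{EM}
Let $M\colon\hP\to\Ab$ be a functor with $M(0)=0$. Its \defn{$k$-th cross effect} is
\[
\cre_kM=\bigcap_{i=1}^k\ker M(e_i)\subseteq M(P_k).
\]
We say that $M$ is \defn{polynomial of degree at most $d$} when $\cre_kM=0$ for all $k>d$.
\end{definition}

The $M(e_i)$ are commuting idempotents, so that
\begin{equation}\label{Eq-Decomposition}
M(P_k)\cong\bigoplus_{T\subseteq\{1,\dots,k\}}\cre_{|T|}M.
\end{equation}

\begin{definition}\label{Definition-Polynomial-Generator}
A compact projective generator $P$ of a pointed $\infty$-category is a \defn{polynomial generator} when
\begin{enumerate}
\item the category $\hP$ is additive;
\item for every $j\geq1$, the functor $\pi_jU\colon\hP\to\Ab$, based at the zero map, is polynomial of degree at most $j+1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{Remark-Additive}
By (1), the functor $\pi_0U$ is additive, hence of degree at most $1$. Moreover, $U$ takes values in H-spaces, so $\pi_1U$ is indeed abelian. Conversely, suppose that $\pi_0U$ lifts to a functor to $\Ab$ of degree at most $1$. Then $P_k$ is also a product in $\hP$, and $P$ is an abelian cogroup there. By the Eckmann--Hilton argument $\hP$ is additive.
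\end{remark}

\section{The homology of free objects is polynomial}

\begin{proposition}\label{Proposition-Necessity}
If $\Vc$ is a semi-abelian variety then $F(S^1)$ is a polynomial generator of $\Dc(\Vc)_{\geq1}$.
\end{proposition}
\begin{proof}
We have $\pi_jU=H_{j+1}$. In view of Lemma~\ref{Lemma-Generator} and Remark~\ref{Remark-Additive}, we must show that $\cre_kH_n=0$ for $k>n\geq1$.

For pointed sets $Y_1,\dots,Y_k$, let $E(Y_1,\dots,Y_k)$ be the intersection of the kernels of the idempotent endomorphisms of $F(Y_1\vee\dots\vee Y_k)$ that collapse one of the $Y_i$. (This is the cosmash product of the $F(Y_i)$; see~\cite{DHV}.) The idempotents commute, so $E$ may be formed by taking $k$ successive kernels of split epimorphisms. Applying this degreewise, the long exact homology sequence gives
\[
\cre_kH_n\cong H_nE(S^1,\dots,S^1).
\]

Now $E(S^1,\dots,S^1)$ is the diagonal of the $k$-fold simplicial set $E(S^1_{m_1},\dots,S^1_{m_k})$, which is a point as soon as some $m_i$ is zero. If a simplicial pointed space has $c$-connective terms and a contractible term in degree zero, its realization is $(c+1)$-connective. Using this once in each direction, we see that $E(S^1,\dots,S^1)$ is $k$-connective.
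\end{proof}

\section{Delooping}\label{Section-Delooping}

\begin{assumption}
Until Theorem~\ref{Theorem-Recognition}, $\Cc$ is a pointed cocomplete $\infty$-category with a polynomial generator $P$.
\end{assumption}

Let $\Xc$ be the $\infty$-category of functors from $\Pc$ to spaces, and consider $U$ as an object of $\Xc$. Its power $U^k$ is corepresented by $P_k$, so that
\[
\Map(U^k,W)\simeq W(P_k)
\]
for every $W$ in $\Xc$. In particular, $U^0$ is the terminal object $*$ and $\Map(*,W)\simeq W(0)$. Hence if $W(0)$ is contractible then $W$ is pointed in a unique way, and for pointed $A$ the spaces of pointed and of unpointed maps $A\to W$ agree.

For $S\subseteq\{1,\dots,k\}$, the base point gives an inclusion $U^S\to U^k$. Let $\partial U^k$ be the \defn{fat wedge}, the colimit of the $U^S$ over all proper subsets $S$.

\begin{lemma}\label{Lemma-Cube}
For $k\geq1$, the restriction map
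\[
\kappa_k\colon U(P_k)\simeq\Map(U^k,U)\longrightarrow\Map(\partial U^k,U)\simeq\lim_{S\subsetneq\{1,\dots,k\}}U(P_{|S|})
\]
is $(k-1)$-connective.
\end{lemma}
\begin{proof}
For $k=1$ this says that $U(P)$ is non-empty. We proceed by induction. The map from the codomain of $\kappa_k$ to $U(P)^k$ is a composite of base changes of the $\kappa_l$ with $2\leq l<k$, so it is bijective on $\pi_0$. Since $\hP$ is additive, it follows that $\kappa_k$ is bijective on $\pi_0$.

The fibre of $\kappa_k$ over the base point is obtained from the cube $S\mapsto U(P_{|S|})$ by taking fibres in its $k$ directions successively. Each map that occurs has a section, induced by the coproduct inclusions. So for $j\geq0$, the map from $\pi_j$ of this fibre to $\pi_jU(P_k)$ has a trivial kernel. It lands in $\cre_k\pi_jU$, which is zero for $j\leq k-2$. Hence this fibre is $(k-1)$-connective.

Finally, the addition of $\hP$ is represented by a map $\mu\colon U\times U\to U$ such that $\mu(-,0)$ is homotopic to the identity and $(\mathrm{pr}_1,\mu)$ is an equivalence. Translation by a point $x$ of $U(P_k)$ is then a self-equivalence of the cube. It identifies the fibre over the base point with the fibre over $\kappa_k(x)$.
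\end{proof}

\begin{definition}
A morphism $p\colon E\to E'$ in $\Xc$ has \defn{defect at most $c$} when, for all $k\geq1$, the map
\[
\Map(U^k,E)\longrightarrow\Map(U^k,E')\times_{\Map(\partial U^k,E')}\Map(\partial U^k,E)
\]
is $(k-1-c)$-connective.
\end{definition}

The fibres of this map are the spaces of solutions to lifting problems of ${\partial U^k\to U^k}$ against $p$. So the property is stable under base change. If $p$ has defect at most $c$, then any section $s$ of $p$ has defect at most $c+1$: Since $p\circ s$ is an equivalence, a space of liftings for $s$ is a space of paths in a space of liftings for $p$. Lemma~\ref{Lemma-Cube} says that $U\to *$ has defect at most $0$.

\begin{definition}
A \defn{delooping} of $U$ is a pointed object $Z$ of $\Xc$ with connected values, together with an equivalence $\Omega Z\simeq U$.
\end{definition}

\begin{proposition}\label{Proposition-Delooping}
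The object $U$ has a delooping.
\end{proposition}
\begin{proof}
We construct a simplicial object $B$ in $\Xc$ with $B_0=*$ and $B_1=U$ that satisfies the Segal condition $B_m\simeq U^m$. Write $B(K)$ for the limit of $B$ over the simplices of a simplicial set $K$.

Let $m\geq2$. Suppose that $B$ is defined and satisfies the Segal condition in degrees below $m$, and that the matching map $B_{m-1}\to B(\partial\Delta^{m-1})$ has defect at most $m-2$. For $m=2$ this holds by Lemma~\ref{Lemma-Cube}.

The Segal condition implies that $B(\Lambda^m_1)\simeq U^m$. Indeed, $B(K)\simeq U^m$ for any proper union $K$ of codimension one faces of $\Delta^m$ that includes the first and the last face, by induction on $m$ and on the number of faces. As $\partial\Delta^m$ is obtained from $\Lambda^m_1$ by attaching one $(m-1)$-simplex, the restriction
\[
q\colon B(\partial\Delta^m)\longrightarrow B(\Lambda^m_1)\simeq U^m
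\]
is a base change of the matching map. So it has defect at most $m-2$.

A surjection out of $[m]$ is determined by the set $S$ of edges of the spine that it does not collapse. Thus the Segal maps identify the $m$-th latching object of $B$ with $\partial U^m$, in such a way that the composite of the canonical map $\partial U^m\to B(\partial\Delta^m)$ with $q$ is the inclusion. The space of sections of $q$ that extend this canonical map is $1$-connective, because $m-1-(m-2)=1$. Choose such a section and put $B_m=U^m$. We get a factorization
\[
\partial U^m\longrightarrow B_m\longrightarrow B(\partial\Delta^m)
\]
of the map from the latching to the matching object. This extends $B$ to degree $m$ \cite[A.2.9.15, A.2.9.16]{HTT}. The Segal condition holds in degree $m$, and the new matching map, being a section of $q$, has defect at most $m-1$.

The resulting natural monoid structure on $\pi_0U$ is the addition, since a unital binary operation in an additive category must be. So $B$ is group-like, and $Z=|B|$ is a delooping of $U$~\cite{Segal}.
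\end{proof}

\begin{lemma}\label{Lemma-Postnikov}
Let $Z$ be any delooping of $U$ and put $M_j=\pi_jZ$ for $j\geq1$. Then $M_j$ is polynomial of degree at most $j$. Moreover, $\tau_{\leq j}Z$ is the fibre of a pointed map $\tau_{\leq j-1}Z\to K(M_j,j+1)$ in $\Xc$.
\end{lemma}
\begin{proof}
The first claim holds because $M_j=\pi_{j-1}U$. Loop composition and its opposite have the same class in
\[
\pi_0\Map(U^2,U)=\pi_0U(P_2)\cong\pi_0U(P)\times\pi_0U(P),
\]
namely $(1_P,1_P)$. So each space $\Omega Z(A)$ is homotopy commutative, and $\pi_1Z(A)$ acts trivially on all homotopy groups of $Z(A)$. The $k$-invariants of such a space are obtained by truncating the cofibre of $\tau_{\leq j}\to\tau_{\leq j-1}$ \cite[Theorem~4.69]{Hatcher}, and this construction is functorial.
\end{proof}

\section{Cohomology with polynomial coefficients}

In this section $M\colon\hP\to\Ab$ is polynomial of degree at most $d$. We fix a delooping $Z$ of $U$ and a number $n\geq1$, and we put $Y=Z^n$. Thus $\Omega Y\simeq U^n$, and $Y$~is the realization of the bar construction $q\mapsto U^{nq}$.

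\begin{notation}
For $A$ in $\Xc$, let $C(A)=\RHom(\Z[A],M)$ be its cochain complex, computed in the functors from $\Pc$ to the derived $\infty$-category of $\Z$. Its cohomology is $H^*(A;M)$. The functor $C$ turns colimits into limits, and $C(U^k)$ is the group $M(P_k)$ placed in degree zero. Since $C(*)=0$, for pointed $A$ we have
\[
\Map_*(A,K(M,r))\simeq\Omega^\infty\bigl(C(A)[r]\bigr).
\]
For a pointed space $X$ we write $Y^X$ for the object of pointed maps from $X$ to $Y$. A pointed simplicial set $X$ then induces a cosimplicial object $Y^{X_\bullet}$, coaugmented by~$Y^X$.
\end{notation}

\begin{lemma}\label{Lemma-Vanishing}
For all $a\geq0$ and $i>d$ we have $H^i(Y^a;M)=0$.
\end{lemma}
\begin{proof}
The complex $C(Y^a)$ is the totalization of the cosimplicial abelian group $q\mapsto M(P_{naq})$. In degree $q$, its normalized part consists of the elements killed by projecting away any one of $q$ blocks of summands. By~\eqref{Eq-Decomposition} this is a sum of cross effects $\cre_kM$ with $k\geq q$. It vanishes for $q>d$.
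\end{proof}

Call an $s$-cube in $\Xc$ \defn{elementary} when it is equivalent to one of the form
\[
S\longmapsto U^{a}\times\prod_{i\in S}U^{a_i},\qquad S\subseteq\{1,\dots,s\},
\]
with projections as maps.

\begin{lemma}\label{Lemma-Elementary}
If $s>d$, then $C$ sends any colimit of elementary $s$-cubes to a cocartesian cube.
\end{lemma}
\begin{proof}
Apply $C$ to an elementary cube. By~\eqref{Eq-Decomposition}, the total cofibre is the sum of the $\cre_{|T|}M$ over the sets $T$ that meet each of the $s$ blocks $a_i$, so it is zero. In a stable $\infty$-category, cocartesian cubes are closed under limits.
\end{proof}

\begin{proposition}\label{Proposition-Cobar}
For $r\geq d$ and $K=K(M,r)$, the canonical map
\[
\bigl|\Map_*(Y^{S^1_\bullet},K)\bigr|\longrightarrow\Map_*(\Omega Y,K)
\]
is an equivalence.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lemma-Vanishing} the complexes $C(Y^a)[r]$ are connective, and $\Omega^\infty$ preserves realizations of connective complexes. So it suffices to prove the corresponding statement for $C$.

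For a degreewise finite pointed simplicial set $X$, put
\[
\Phi(X)=|C(Y^{X_\bullet})|,\qquad\Psi(X)=C(Y^X).
\]
There is a natural map $\Phi\to\Psi$. Both functors preserve weak equivalences: $\Phi$ does so because it is the extension by sifted colimits of a functor on finite pointed sets. Hence $\Phi(X)\to\Psi(X)$ is an equivalence whenever $X$ is weakly equivalent to a finite set. We must show that it is one for $S^1$.

Put $s=d+1$, and replace $S^1$ by a circle $X$ with $s$ vertices and $s$ edges. For $S\subseteq\{1,\dots,s\}$ let $X(S)$ be the union of all vertices and of the edges in $S$. If $S$ is a proper subset then $X(S)$ is weakly equivalent to a finite set. It is therefore enough to show that $\Phi$ and $\Psi$ both send the cube $S\mapsto X(S)$ to a cocartesian cube.

In simplicial degree $m$ we have
\[
Y^{X(S)_m}=Y^{s-1}\times\prod_{i\in S}Y^{m}.
\]
Resolving $Y$ by its bar construction, we see that this cube is a colimit of elementary ones. Now Lemma~\ref{Lemma-Elementary} applies in each degree, which proves the claim for $\Phi$.

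The object $Y^{X(S)}$ is the fibre product over $Y^{s-1}$ of one object of paths for each edge in $S$. The base $Y^{s-1}$ is the colimit of the objects $U^{n(s-1)q}$, and each of these maps to it through the base point. Colimits in $\Xc$ are stable under pullback. So the cube $S\mapsto Y^{X(S)}$ is a colimit over $q$ of cubes equivalent to
\[
S\longmapsto U^{n(s-1)q}\times\prod_{i\in S}\Omega Y.
\]
These are elementary, and Lemma~\ref{Lemma-Elementary} proves the claim for $\Psi$.
\end{proof}

\section{The clone of a fibrant object}\label{Section-Clone}

To get an ordinary variety we need strict models. Represent $\Pc$ by a small simplicial category, and let $\Mc$ be the category of simplicial functors from $\Pc$ to pointed simplicial sets. We give $\Mc$ the \defn{injective} model structure, whose cofibrations are the monomorphisms and whose weak equivalences are objectwise. It is a simplicial model category that presents the pointed objects of $\Xc$ \cite[A.3.3.2, 4.2.4.4]{HTT}. All of its objects are cofibrant. We write $\Hom$ for its \textit{sets} of morphisms and $\Map_*$ for its simplicial sets of morphisms.

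\begin{remark}\label{Remark-Group-Models}
Simplicial functors from $\Pc$ to simplicial groups, or to simplicial abelian groups, carry injective model structures as well. The forgetful functors to $\Mc$ are right Quillen functors, because the free functors are objectwise left Quillen functors. We use three consequences.
\begin{enumerate}
\item Every $K(M,r)$ is represented by a fibrant abelian group object of $\Mc$.
\item Every object $W$ of $\Mc$ admits a monomorphism to a contractible fibrant abelian group object: Factor the zero map on the free abelian group object over $W$ as a cofibration followed by a trivial fibration.
\item Every loop object is represented by a fibrant group object of $\Mc$, since simplicial groups model connected pointed spaces~\cite{Kan}.
\end{enumerate}
\end{remark}

\begin{definition}
The \defn{clone variety} $\Vc_Z$ of an object $Z$ of $\Mc$ has $\Hom(Z^k,Z)$ as its set of $k$-ary operations. Its identities are the equalities that hold between composites of these morphisms and projections.
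\end{definition}

This variety is pointed, and its free algebra on a finite pointed set $S$ is $\Hom(Z^S,Z)$. So for a degreewise finite pointed simplicial set $X$,
\begin{equation}\label{Eq-Free}
F(X)=\Hom(Z^{X_\bullet},Z).
\end{equation}
A set of morphisms in a model category is not homotopy invariant, and neither is $\Vc_Z$. The following lemma shows that~\eqref{Eq-Free} nevertheless is, provided that $X$ is connected.

\begin{lemma}\label{Lemma-Key}
Let $X$ be a connected pointed simplicial set and $Y$ an object of $\Mc$.
\begin{enumerate}
\item The functor $\Hom(Y^{X_\bullet},-)$ sends trivial fibrations to trivial Kan fibrations.
\item If $W$ is fibrant, the inclusion of $\Hom(Y^{X_\bullet},W)$ into the diagonal of the bisimplicial set $\Map_*(Y^{X_\bullet},W)$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The equalizer of the two cofaces $Y^{X_0}\rightrightarrows Y^{X_1}$ is $Y^{\pi_0X}$, which is the base point. A monomorphism of cosimplicial simplicial sets that is bijective on these equalizers is a Reedy cofibration~\cite[X.4.2]{BK}. Apply this to $*\to Y^{X_\bullet}$ at each object of $\Pc$. We find that the latching maps of the pointed cosimplicial object $Y^{X_\bullet}$ are monomorphisms, hence cofibrations in $\Mc$. Lifting against $\partial\Delta^m\to\Delta^m$ is adjoint to lifting against the $m$-th latching map. This proves (1).

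For (2), let $W^{(l)}$ be the object of all maps from $\Delta^l$ to $W$. The simplicial set of $l$-simplices of $\Map_*(Y^{X_\bullet},W)$ is $\Hom(Y^{X_\bullet},W^{(l)})$. Evaluation at a vertex is a trivial fibration $W^{(l)}\to W$, split by the inclusion of the constant maps. By (1), the map
\[
\Hom(Y^{X_\bullet},W)\longrightarrow\Hom(Y^{X_\bullet},W^{(l)})
\]
is a weak equivalence for every $l$. So the induced map on diagonals is one too.
\end{proof}

\begin{notation}\label{Notation-Tower}
Given a delooping of $U$, use Lemma~\ref{Lemma-Postnikov} to build the following model for it. Let $K_j$ be a fibrant abelian group object representing $K(M_j,j+1)$, and $PK_j\to K_j$ its path fibration. Put $Z_0=*$ and
\[
Z_j=Z_{j-1}\times_{K_j}PK_j,
\]
the pullback along a morphism that represents the $k$-invariant. Postnikov towers of spaces converge, so $Z_\infty=\lim_jZ_j$ is a fibrant model of the delooping.
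\end{notation}

Evaluation gives morphisms $\Delta^m_+\wedge Y^X\to Y^{X_m}$, compatible with the cosimplicial structure. Precomposing with them yields a simplicial map
\[
\epsilon\colon\Hom(Y^{X_\bullet},W)\longrightarrow\Map_*(Y^X,W).
\]
It is the composite of the inclusion in Lemma~\ref{Lemma-Key}(2) with the canonical map from the diagonal of $\Map_*(Y^{X_\bullet},W)$ to $\Map_*(Y^X,W)$.

\begin{proposition}\label{Proposition-Free}
Let $Z$ be any fibrant object of $\Mc$ that represents a delooping of~$U$. For all $n\geq0$, the map
\[
\epsilon\colon F(X_n)\longrightarrow\Map_*(Z^{X_n},Z)
\]
is a weak equivalence, where $F$ is the free algebra functor of $\Vc_Z$.
\end{proposition}
\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, put $Y=Z^n$ and $\Gamma(W)=\Hom(Y^{S^1_\bullet},W)$. Then $F(X_n)=\Gamma(Z)$ and $Z^{X_n}=\Omega Y$. Call a fibrant object $W$ \textit{good} when
\[
\epsilon\colon\Gamma(W)\longrightarrow\Map_*(\Omega Y,W)
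\]
is a weak equivalence. By Lemma~\ref{Lemma-Key} this only depends on the homotopy type of $W$. So it suffices to show that $Z_\infty$ is good.

The contractible objects $Z_0$ and $PK_j$ are good. Since $M_j$ has degree at most $j$, Proposition~\ref{Proposition-Cobar} and Lemma~\ref{Lemma-Key} show that $K_j$ is good.

By Lemma~\ref{Lemma-Vanishing} we have $H^{j+1}(Y^m;M_j)=0$. So every morphism $Y^m\to K_j$ is null-homotopic and lifts to $PK_j$. Hence $\Gamma(PK_j)\to\Gamma(K_j)$ is a surjective homomorphism of simplicial abelian groups, and thus a Kan fibration. The functor $\Gamma$ preserves limits. Therefore
\[
\Gamma(Z_j)=\Gamma(Z_{j-1})\times_{\Gamma(K_j)}\Gamma(PK_j)
\]
is a homotopy pullback, and $\Gamma(Z_j)\to\Gamma(Z_{j-1})$ is a Kan fibration. The same holds with $\Map_*(\Omega Y,-)$ in place of $\Gamma$. By induction, all $Z_j$ are good.

Finally, for $Z_\infty$ the map $\epsilon$ is the limit of a degreewise weak equivalence between two towers of Kan fibrations of Kan complexes. So it is a weak equivalence.
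\end{proof}

\section{The recognition theorem}

\subsection*{The clone variety has the right homotopy theory}

\begin{proposition}\label{Proposition-Equivalence}
Let $Z$ be any fibrant object of $\Mc$ that represents a delooping of~$U$. There is an equivalence $\Cc\simeq\Dc(\Vc_Z)_{\geq1}$ that sends $P$ to $F(S^1)$. On $\Pc$, its composite with the forgetful functor to pointed spaces is $Z$.
\end{proposition}
\begin{proof}
The operations of $\Vc_Z$ are simplicial natural transformations. So they make each $Z(A)$ a simplicial algebra, and they lift $Z$ to a simplicial functor from $\Pc$ to simplicial $\Vc_Z$-algebras. Its values are connected. We get a functor of $\infty$-categories
\[
\widetilde Z\colon\Pc\longrightarrow\Dc(\Vc_Z)_{\geq1}.
\]

The object $Z^{X_n}=(\Omega Z)^n\simeq U^n$ is corepresented by $P_n$. Let $x\colon X_n\to Z(P_n)$ be a universal element. By the Yoneda Lemma, evaluation at $x$ is a weak equivalence
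\[
\Map_*(Z^{X_n},Z)\longrightarrow Z(P_n).
\]
Its composite with $\epsilon$ sends an operation to its value on the simplices of $x$. In other words, the composite is the homomorphism $\bar x\colon F(X_n)\to\widetilde Z(P_n)$ that extends $x$. By Proposition~\ref{Proposition-Free}, $\bar x$ is an equivalence.

For $A$ in $\Pc$, consider the maps
\[
\Map(P_n,A)\longrightarrow\Map(\widetilde ZP_n,\widetilde ZA)\xrightarrow{\ \bar x^*\ }\Map(F(X_n),\widetilde ZA)\simeq Z(A)^{X_n}.
\]
The second one is an equivalence. The composite is an equivalence because $x$ is universal. So $\widetilde Z$ is fully faithful, and its essential image consists of the objects $F(X_n)$. By Lemma~\ref{Lemma-Generator}, both $\Cc$ and $\Dc(\Vc_Z)_{\geq1}$ are now free completions of $\Pc$ under sifted colimits.
\end{proof}

\subsection*{The clone variety may be taken semi-abelian}

We first construct a subtraction up to homotopy. Then we use fibrancy to make the identities of Theorem~\ref{Theorem-BJ} hold strictly.

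\begin{lemma}\label{Lemma-Subtraction}
There is a morphism $t\colon Z_\infty\times Z_\infty\to Z_\infty$ with $t(z,z)=0$ and $t(0,z)=z$. The morphism $(\mathrm{pr}_1,t)$ is a weak equivalence.
\end{lemma}
\begin{proof}
Put $B=Z_\infty\times Z_\infty$, and let $A\cong Z_\infty\vee Z_\infty$ be the union of the diagonal and the second axis. The two equations prescribe $t$ on $A$. We extend it over $B$ one stage of the tower at a time. The obstruction to passing from $Z_{j-1}$ to $Z_j$ lies in $H^{j+1}(B,A;M_j)$.

The restriction of $\mathrm{pr}_1^*a+\mathrm{pr}_2^*b$ to $A$ is $(a+b,b)$. So $H^*(B;M_j)\to H^*(A;M_j)$ is surjective, and the obstruction group embeds in $H^{j+1}(B;M_j)$. This group is zero by Lemma~\ref{Lemma-Vanishing}.

The morphism $(\mathrm{pr}_1,t)$ commutes with the first projection and is the identity on the fibre over the base point. As $Z_\infty$ has connected values, it is a weak equivalence.
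\end{proof}

\begin{proposition}\label{Proposition-Semi-Abelian}
Any delooping of $U$ has a fibrant model $Z$ for which $\Vc_Z$ is semi-abelian.
\end{proposition}
\begin{proof}
By Remark~\ref{Remark-Group-Models} there is a monomorphism $\iota\colon Z_\infty\to L$, where $L$ is a contractible fibrant abelian group object. Put $Z=Z_\infty\times L$. For $x=(z,l)$ and $y=(z',l')$ define
\[
t_1(x,y)=\bigl(t(z,z'),\,l'-l\bigr),\qquad t_2(x,y)=\bigl(0,\,\iota z'-\iota z\bigr).
\]
Then $t_1(x,x)=t_2(x,x)=0$. Consider the morphism
\[
\sigma\colon Z\times Z\longrightarrow Z\times Z\times L\colon(x,y)\longmapsto\bigl(x,\,t_1(x,y),\,\iota z'-\iota z\bigr).
\]
It is a monomorphism, because $x$, $l'-l$ and $\iota z'-\iota z$ determine $y$. It is a weak equivalence, by Lemma~\ref{Lemma-Subtraction} and because $L$ is contractible. Since $Z$ is fibrant, there is a morphism $\rho\colon Z\times Z\times L\to Z$ with $\rho\circ\sigma=\mathrm{pr}_2$.

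Put $\tau(x,u,v)=\rho(x,u,v_L)$, where $v_L$ is the $L$-component of $v$. Then
\[
\tau\bigl(x,t_1(x,y),t_2(x,y)\bigr)=y.
\]
The variety $\Vc_Z$ has a unique constant, so Theorem~\ref{Theorem-BJ} applies.
\end{proof}

\begin{theorem}[Recognition Theorem]\label{Theorem-Recognition}
For an $\infty$-category $\Cc$, the following are equivalent:
\begin{enumerate}
\item $\Cc\simeq\Dc(\Vc)_{\geq1}$ for some semi-abelian variety $\Vc$;
\item $\Cc$ is pointed and cocomplete, and has a polynomial generator $P$.
\end{enumerate}
The equivalence may be chosen to send any given polynomial generator $P$ to $F(S^1)$. This can be done with $\Vc$ a variety of $\Omega$-groups if and only if $\Map(P,-)$ is a double loop object of $\Xc$.
\end{theorem}
\begin{proof}
Proposition~\ref{Proposition-Necessity} shows that (1) implies (2). The converse follows from Propositions~\ref{Proposition-Delooping}, \ref{Proposition-Semi-Abelian} and~\ref{Proposition-Equivalence}.

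In a variety of $\Omega$-groups, $U$ is the loop object of the underlying simplicial group, so it is a double loop object. Conversely, suppose that $U\simeq\Omega^2W$. Passing to the objectwise simply connected cover, we may assume that $\Omega W$ is a delooping of $U$. By Remark~\ref{Remark-Group-Models} it is represented by a fibrant group object $Z$. Then $\Vc_Z$ is a variety of $\Omega$-groups, and Proposition~\ref{Proposition-Equivalence} applies to it.
\end{proof}

\begin{remark}\label{Remark-Countable}
If the homotopy groups and the sets of components of all $U(P_n)$ are countable, then countably many operations suffice. Indeed, the proof of Proposition~\ref{Proposition-Equivalence} works for any subclone whose free algebras on the $X_n$ include into the $F(X_n)$ by weak equivalences.

Start with the subclone generated by $t_1$, $t_2$ and $\tau$, or by the group operations. The simplicial algebras over it, and over any larger subclone, are Kan complexes~\cite[\S2.3]{VdL}. Adjoin countably many operations to represent all homotopy classes of the $F(X_n)$. Then adjoin countably many more to kill the classes that vanish in $F(X_n)$. Repeat the last step countably often and take the union.
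\end{remark}

\section{Case study: stable homotopy theory}

For a ring spectrum $R$, let $\Mod_R$ be its $\infty$-category of modules and $\Mod_R^{\geq0}$ the full subcategory of connective ones. No commutativity is assumed.

\begin{corollary}\label{Corollary-Modules}
For every connective ring spectrum $R$ there is a variety of $\Omega$-groups $\Vc_R$ with
\[
\Dc(\Vc_R)_{\geq1}\simeq\Mod_R^{\geq0}.
\]
For every connected pointed simplicial set $X$, its free algebra $F(X)$ is weakly equivalent to $\Omega^\infty(R\wedge X)$. Hence
\[
H_nF(X)\cong\pi_n(R\wedge X)\qquad\text{for all $n\geq0$.}
\]
\end{corollary}
\begin{proof}
The module $R$ is a compact projective generator of $\Mod_R^{\geq0}$, with $U=\Omega^\infty$. All $\pi_jU$ are additive, so it is a polynomial generator. The delooping $Z=\Omega^\infty\Sigma$ is a loop object, and Theorem~\ref{Theorem-Recognition} gives $\Vc_R$.

The forgetful functor agrees with $\Omega^\infty\Sigma$ on $\Pc$, hence on all of $\Mod_R^{\geq0}$, because both preserve sifted colimits. Its left adjoint on connected pointed spaces is thus $X\mapsto\Sigma^{-1}R\wedge X$. This gives the formula for $F(X)$.
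\end{proof}

In particular, for the sphere spectrum, the homology of $F(S^1)$ consists of the stable homotopy groups of spheres.

\begin{corollary}\label{Corollary-Stabilisation}
A stable $\infty$-category is the stabilization of $\Dc(\Vc)$ for some semi-abelian variety $\Vc$ if and only if it is equivalent to $\Mod_R$ for a connective ring spectrum~$R$.
\end{corollary}
\begin{proof}
Necessity is due to Schwede~\cite{Schwede}. For the converse, note that suspension in $\Dc(\Vc_R)$ takes values in $\Dc(\Vc_R)_{\geq1}$, which is closed under colimits. So these two $\infty$-categories have the same stabilization. That of $\Mod_R^{\geq0}$ is $\Mod_R$.
\end{proof}

An abelian variety only yields discrete rings. So passing from abelian to semi-abelian varieties amounts, stably, to passing from rings to all connective ring spectra.

\begin{remark}\label{Remark-Connected}
Corollary~\ref{Corollary-Modules} fails if the word ``connected'' is omitted. A compact projective object of $\Dc(\Vc)$ is a retract of a finitely generated free algebra, so it is discrete. Hence $\Dc(\Vc)\simeq\Mod_R^{\geq0}$ forces $R$ to be discrete. In our construction, connectedness enters through Lemma~\ref{Lemma-Key}: For general $X$, the equalizer $Y^{\pi_0X}$ is not trivial.
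\end{remark}

\section{Case study: unstable homotopy theory}

For $r=1$, the next statement follows from Kan's Theorem, with groups as the variety.

\begin{corollary}
For every $r\geq1$, the $\infty$-category of $r$-connected pointed spaces is equivalent to $\Dc(\Vc)_{\geq1}$ for a variety of $\Omega$-groups $\Vc$.
\end{corollary}
\begin{proof}
The sphere $S^{r+1}$ is a compact projective generator~\cite[\S5.2.6]{HA}, and $U=\Omega^{r+1}$ is a double loop object. By Hilton's Theorem~\cite{Hilton}, the $k$-th cross effect of $\pi_m$ on wedges of $(r+1)$-spheres vanishes for $m<kr+1$. So $\pi_jU=\pi_{j+r+1}$ has degree at most $(j+r)/r\leq j+1$, for all $j\geq0$. Now use Remark~\ref{Remark-Additive} and Theorem~\ref{Theorem-Recognition}.
\end{proof}

\begin{corollary}
Let $\Oc$ be an operad in connective spectra with $\Oc(0)=0$. The $\infty$-category of $\Oc$-algebras with $1$-connective underlying spectrum is equivalent to $\Dc(\Vc)_{\geq1}$ for a variety of $\Omega$-groups $\Vc$. This applies to connected non-unital $E_n$-ring spectra, for $1\leq n\leq\infty$.
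\end{corollary}
\begin{proof}
The free algebra $P$ on the spectrum $S^1$ is a compact projective generator, and $U=\Omega^{\infty+1}$ is an infinite loop object. The spectrum underlying $P_k$ is
\[
\bigoplus_{a\geq1}\Bigl(\Oc(a)\wedge\bigl(\textstyle\bigvee_kS^1\bigr)^{\wedge a}\Bigr)_{h\Sigma_a}.
\]
Only the summands with $a\geq k$ contribute to the $k$-th cross effect, and these are $k$-connective. So $\pi_jU=\pi_{j+1}$ has degree at most $j+1$.
\end{proof}

Finally, the bound of Proposition~\ref{Proposition-Necessity} cannot be improved: All functors that satisfy it do occur.

\begin{corollary}
Let $\Lambda$ be a ring. For each $n\geq2$, let $N_n$ be a functor from finitely generated free $\Lambda$-modules to $\Lambda$-modules, with $N_n(0)=0$, polynomial of degree at most $n$. There is a semi-abelian variety in which
\[
H_1F(X_k)\cong\Lambda^k\qquad\text{and}\qquad H_nF(X_k)\cong N_n(\Lambda^k)\quad(n\geq2),
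\]
naturally for homotopy classes of maps between the $F(X_k)$.
\end{corollary}
\begin{proof}
Consider the simplicial $\Lambda$-module $D(A)=\prod_{n\geq2}K(N_n(A),n-1)$. Let $\Pc$ be the simplicial category whose objects are the modules $\Lambda^k$, with
\[
\Map(A,B)=\Hom_\Lambda(A,B)\times\Hom_\Lambda(A,D(B))
\]
and composition $(f,a)\circ(g,b)=(fg,\,ag+D(f)b)$. It is pointed, and direct sums are coproducts in it. Its homotopy category is the additive category of the $\Lambda^k$, and $\pi_{n-1}\Map(\Lambda,-)=N_n$ for $n\geq2$. So $\Lambda$ is a polynomial generator of the free completion of $\Pc$ under sifted colimits. Apply Theorem~\ref{Theorem-Recognition}.
\end{proof}

\end{document}
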